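# Unconditional uniqueness for the Plateau flow into spheres, Grassmannians and classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak solutions of the Plateau flow (the half-harmonic map heat flow) into a round sphere, a Grassmannian, or one of the groups $SO(k)$, $U(k)$, $Sp(k)$ are determined by their initial data. No energy inequality and no bound on energy jumps is assumed. Thus, unlike the harmonic map flow, these flows admit no backward bubbling. For an arbitrary closed target we prove uniqueness whenever upward energy jumps are smaller than the least bubble energy. This removes both additional hypotheses from a theorem of Wright.

## 1. Introduction

Let $N\subset\mathbb R^n$ be a smooth closed submanifold, and let $P_q$ be the orthogonal projection onto $T_qN$. Identify $\mathbb T=\mathbb R/2\pi\mathbb Z$ with the boundary of the unit disc $\mathbb D$. Write $\Lambda=(-\Delta)^{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb T)$. For $v:\mathbb T\to N$ with harmonic extension $V$, put
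$$E(v)=\tfrac12\langle\Lambda v,v\rangle=\tfrac12\int_{\mathbb D}|\nabla V|^2,\qquad \tau(v)=P_v\Lambda v .$$
A map $v\in H^{1/2}(\mathbb T;N)$ is *half-harmonic* if $\langle\Lambda v,P_v\varphi\rangle=0$ for all smooth $\varphi$. Let $\varepsilon^*$ be the infimum of the energies of non-constant half-harmonic maps.

The *Plateau flow*, studied by Wettstein [We] and Struwe [S], is
$$u_t+\tau(u)=0 .$$
A *weak solution* on $[0,T)$, $T\le\infty$, is a map
$$u\in H^1_{\rm loc}([0,T);L^2)\cap L^\infty_{\rm loc}([0,T);H^{1/2}(\mathbb T;N))$$
such that $\langle u_t,\varphi\rangle+\langle\Lambda u,P_u\varphi\rangle=0$ for almost every $t$ and all smooth $\varphi$. We use the representative that is continuous in $L^2$. It is weakly continuous in $H^{1/2}$, so $e(t):=E(u(t))$ is locally bounded and lower semicontinuous.

### Known results

Suppose that the normal bundle of $N$ is parallelisable.

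**(S)** [S, Theorems 1.1 and 1.2]. For each $u_0\in H^{1/2}(\mathbb T;N)$ there is a global weak solution with non-increasing energy, which we call *Struwe's solution*. It is smooth for $t>0$ except at finitely many times. At each such time a bubble splits off, so the energy drops by at least some $\delta(N)>0$.

**(W1)** [Wr, Theorem 1.2]. There is $\varepsilon_0(N)>0$ such that a weak solution with $\limsup_{s\downarrow t}e(s)<e(t)+\varepsilon_0$ for all $t$ is Struwe's solution.

**(W2)** [Wr, Theorem 1.3]. In (W1) one may replace $\varepsilon_0$ by $\varepsilon^*$, provided the times at which $\limsup_{s\downarrow t}e(s)\ge e(t)+\varepsilon_0$ do not accumulate.

Wright's theorems are analogues of Rupflin's [R] for the harmonic map flow. To my knowledge they are the best available results in this class of solutions, even for $N=S^1$. For sphere targets and tori of any dimension as domains, Koch, Melcher and Süli [KMS] recently proved weak–strong uniqueness, again assuming an energy inequality.

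For the harmonic map flow into $S^2$, some energy condition is necessary because of backward bubbling [T, BDH]. Struwe [S] asked whether backward bubbling is possible for the Plateau flow.

### New results

**Theorem A.** *Let $N$ be one of the following, or a finite product of them:*

- *a round sphere $S^{n-1}\subset\mathbb R^n$, $n\ge2$;*
- *a real, complex or quaternionic Grassmannian, embedded as a set of orthogonal projections;*
- *$SO(k)$, $U(k)$ or $Sp(k)$, embedded in its matrix space.*

*Then for every $u_0\in H^{1/2}(\mathbb T;N)$ and every $T\in(0,\infty]$ there is exactly one weak solution on $[0,T)$ with $u(0)=u_0$. In particular, every weak solution has non-increasing energy and is smooth for $t>0$ except at finitely many times.*

**Theorem B.** *Let $N\subset\mathbb R^n$ be any smooth closed submanifold. Then (S) holds, and every weak solution satisfying*
$$\liminf_{s\downarrow t}e(s)<e(t)+\varepsilon^*\quad\text{for all }t\in[0,T)$$
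*is Struwe's solution.*

Theorem A removes the energy condition altogether and answers Struwe's question negatively for its targets. Theorem B removes the non-accumulation and normal bundle hypotheses from (W2), and weakens $\limsup$ to $\liminf$. We do not decide whether backward bubbling occurs for some other target.

The main new ingredient is Proposition 4, a one-sided Łojasiewicz inequality. It holds near arbitrary configurations of bubbles, with a constant smaller than $1/2$.

The Toeplitz and Hankel operators in its proof, and the identities (3.2), come from the work of Gérard and Lenzmann on half-wave maps [GL1, GL2]. Our operator $\mathcal R$ is modelled on the recursion operators of integrable systems. We also use the conservation law for harmonic maps into symmetric targets (Chen, Shatah, Hélein) and Kato's parallel transport of projections.

Besides (S) and (W1), the proofs rely only on classical analysis. In particular, we use:

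- Kolmogorov's weak $(1,1)$ bound for the Szegő projection;
- von Neumann's inequality $\|q(\mathcal R)\|\le\sup_{\mathbb D}|q|$, for a Hilbert space contraction $\mathcal R$ and $q$ holomorphic near $\overline{\mathbb D}$;
- Calderón's commutator estimate $\|[\Lambda,G]f\|\le C\|G_x\|_\infty\|f\|$ [C].

## 2. Arbitrary targets

**Lemma 1.** *(S) and (W1) hold for every smooth closed $N\subset\mathbb R^n$.*

*Proof.* Let $X=\{(q,y):q\in N,\ y\perp T_qN\}\subset\mathbb R^{2n}$. Along $N\times\{0\}$ the normal bundle of $X$ is $T^\perp N\oplus TN$, which is trivial. Since $X$ deformation retracts onto $N\times\{0\}$, its whole normal bundle is trivial. Hence the compact regular level set
$$\hat N=\{(q,y,r)\in X\times\mathbb R:|y|^2+r^2=1\}$$
has trivial normal bundle in $\mathbb R^{2n+1}$.

The tangent space of $\hat N$ at $(q,0,1)$ is $T_qN\times T_q^\perp N\times\{0\}$. So $u$ is a weak solution into $N$ exactly when $(u,0,1)$ is one into $\hat N$, and the energies agree.

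Let $(u,y,r)$ be Struwe's solution into $\hat N$ with data $(u_0,0,1)$. By (W1) it equals $(u,-y,r)$. Thus $y=0$ and $r\in\{\pm1\}$. Since $r(\cdot,x)$ is absolutely continuous for almost every $x$, we get $r\equiv1$. Both statements now pass from $\hat N$ to $N$. ∎

**Lemma 2.** *If a weak solution $u$ is not Struwe's solution, there are $0\le a<b<T$ such that $u$ is smooth on $(a,b]\times\mathbb T$ and $e(a+)>e(a)$.*

The limit $e(a+)$ exists because $e'=-\|u_t\|^2$ where $u$ is smooth.

*Proof.* Suppose there is no such interval. We first show, for $0\le a<b<T$:

$(*)$ If $e$ is non-increasing on $(a,b)$, then it is non-increasing on $[a,b]$.

At $b$ this is lower semicontinuity. For each $a'\in(a,b)$, (W1) shows that $u$ is Struwe's solution with data $u(a')$ on $[a',b)$. By (S) and the boundedness of $e$, it has finitely many singular times in $(a,b)$. So $u$ is smooth on some $(a,b']$, and our supposition gives $e(a+)\le e(a)$. This proves $(*)$.

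Fix $T'<T$. Let $K\subset[0,T']$ be the compact set of points having no relative neighbourhood on which $e$ is non-increasing. By $(*)$, $K$ has no isolated points.

Suppose $K\neq\emptyset$, and let $M=\sup_Ke$. By lower semicontinuity, $e>M-\varepsilon_0$ on a relatively open interval meeting $K$. This interval contains three points $t_1<t_2<t_3$ of $K$. For $t\in[t_1,t_3]$ and $a=\max(K\cap[0,t])$, statement $(*)$ gives $e(t)\le e(a)\le M$. Therefore
$$M-\varepsilon_0<e\le M\quad\text{on }[t_1,t_3].$$
By (W1), $e$ is non-increasing on $[t_1,t_3)$. This contradicts $t_2\in K$.

Thus $K=\emptyset$ for every $T'$. So $e$ is non-increasing, and $u$ is Struwe's solution by (W1). ∎

Let $v_I$ be the mean of $v$ over an arc $I$, and put
$$\operatorname{osc}(v,r)=\sup_{|I|\le r}\Big(\frac1{|I|}\int_I|v-v_I|^2\Big)^{1/2}.$$
The next lemma is a scale-invariant variant of [S, Proposition 3.4].

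**Lemma 3.** *There are $\eta_0,C>0$, depending only on $N$, with the following property. If $v:\mathbb T\to N$ is smooth, $0<r\le1$ and $\operatorname{osc}(v,r)\le\eta_0$, then*
$$\|v_x\|^2=\|\Lambda v\|^2\le C\big(\|\tau(v)\|^2+E(v)/r\big).$$

*Proof.* We have $|(1-P_q)(q-q')|\le C|q-q'|^2$ for $q,q'\in N$. The singular integral formula for $\Lambda$ therefore gives
$$|\Lambda v-\tau(v)|(x)\le C\int_{-\pi}^{\pi}\frac{|v(x+\xi)-v(x)|^2}{\xi^2}\,d\xi .$$
The part with $|\xi|>r/2$ is at most $C/r$ and has $x$-integral at most $CE(v)$. Its squared $L^2$ norm is thus at most $CE(v)/r$.

Let $I_j$ be the arc of length $l_j=2^{-j}r$ centred at $x$. Let $M=M(x)$ be the Hardy–Littlewood maximal function of $|v_x|$. The root mean square oscillation of $v$ on $I_j$ is at most $\min(\eta_0,l_jM)$. Telescoping the means $v_{I_i}$, $i\ge j$, gives
$$\Big(\frac1{l_j}\int_{I_j}|v-v(x)|^2\Big)^{1/2}\le C\min\big(l_jM,\ \eta_0^{2/3}(l_jM)^{1/3}\big).$$
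So the part with $|\xi|\le r/2$ is at most
$$C\sum_{j\geq0} l_j^{-1}\min\big(l_j^2M^2,\ \eta_0^{4/3}(l_jM)^{2/3}\big)\le C\eta_0M,$$
as one sees by splitting the sum at $l_jM=\eta_0$. Since $\|M\|\le C\|v_x\|$, this part can be absorbed when $\eta_0$ is small. ∎

### Proof of Theorem B

Existence is Lemma 1. Suppose that $u$ is not Struwe's solution. Take $a$ from Lemma 2, translate it to $0$, and write $u_0=u(0)$. It suffices to prove $e(0+)\ge e(0)+\varepsilon^*$.

Since $u_t\in L^2L^2$, there are $t_k\downarrow0$ such that $u_k=u(t_k)$ satisfies
$$t_k\|\tau(u_k)\|^2\to0,\qquad \|u_k-u_0\|^2=o(t_k).$$
If $\operatorname{osc}(u_k,t_k)\le\eta_0$ along a subsequence, then convexity of $E$ and Lemma 3 give
$$E(u_k)-E(u_0)\le\|\Lambda u_k\|\,\|u_k-u_0\|\to0 .$$
This contradicts $e(0+)>e(0)$.

So for large $k$ there is a least $\lambda_k\in(0,t_k)$ with $\operatorname{osc}(u_k,\lambda_k)=\eta_0$. The supremum is attained on an arc $I_k$ of length $\lambda_k$, with midpoint $\zeta_k\in\partial\mathbb D$. Lemma 3 gives
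$$\lambda_k\|\partial_xu_k\|^2=\lambda_k\|\Lambda u_k\|^2\le C.$$

Put
$$\Phi_k(z)=\zeta_k\frac{z+1-\lambda_k}{1+(1-\lambda_k)z},\qquad v_k=u_k\circ\Phi_k .$$
Then $E(v_k)=E(u_k)$ and $\Lambda v_k=|\Phi_k'|(\Lambda u_k)\circ\Phi_k$. Also $|\Phi'_k|=O(\lambda_k)$ locally uniformly on $\overline{\mathbb D}\setminus\{-1\}$. Hence, in $L^2_{\rm loc}(\partial\mathbb D\setminus\{-1\})$, the sequences $\partial_xv_k$ and $\Lambda v_k$ are bounded and $\tau(v_k)\to0$.

A subsequence of $v_k$ converges to some $\omega$, weakly in $H^{1/2}$ and locally uniformly away from $-1$. Away from $-1$ we have $P_\omega\Lambda\omega=0$. Since a point has zero $H^{1/2}$-capacity, $\omega$ is half-harmonic. The arcs $\Phi_k^{-1}(I_k)$ stay away from $-1$, and $v_k$ oscillates by at least $\eta_0$ on them. So $\omega$ is non-constant.

Finally, the gradient of the harmonic extension of $u_0\circ\Phi_k$ tends to zero in $L^2_{\rm loc}(\mathbb D)$. Using conformal invariance and $u_k\rightharpoonup u_0$, we obtain
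$$\varepsilon^*\le E(\omega)\le\liminf_k E(u_k-u_0)=e(0+)-e(0).\qquad∎$$

## 3. A Łojasiewicz inequality

Give complex $m\times m$ matrices the norm $|X|^2=\operatorname{tr}X^*X$. Let $\mathcal G$ be a connected component of $\{X=X^*:X^2=1\}$. This is a complex Grassmannian inside the Hermitian matrices, and its tangent projection is
$$P_vX=\tfrac12(X-vXv).$$
The same formula defines an orthogonal projection on all complex matrices.

Fix $p\in\mathcal G$. For $v:\mathbb T\to\mathcal G$ put $d(v)=\|\operatorname{dist}_{\mathcal G}(v,p)\|$, where $\operatorname{dist}_{\mathcal G}$ is the intrinsic distance.

**Proposition 4.** *Let $v_k:\mathbb T\to\mathcal G$ be smooth maps with*
$$E(v_k)\to E_*<\infty,\qquad \beta_k:=d(v_k)\,\|\tau(v_k)\|\to0 .$$
*Then $E_*-E(v_k)\le\frac9{20}\beta_k$ for all large $k$.*

In the proof we drop the index $k$. The symbol $o(1)$ refers to $k\to\infty$, and constants are independent of $k$ unless marked $C_v$.

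We will use the Hermitian weight
$$\rho=1-\tfrac12(pv+vp).$$
If the unitary matrix $pv(x)$ has eigenvalues $e^{i\theta_l}$ with $|\theta_l|\le\pi$, then $\rho(x)$ has eigenvalues $1-\cos\theta_l$. Moreover,
$$\sum_l\theta_l^2=\operatorname{dist}_{U(m)}(pv,1)^2\le\operatorname{dist}_{\mathcal G}(v,p)^2 .$$
For $0\le\theta\le\pi$ we have
$$(1-\cos\theta)^2\le\theta\int_0^\theta\sin^2t\,dt=\frac{\theta^2}2-\frac{\theta\sin2\theta}4\le\Big(\frac12+\frac1{2\pi}\Big)\theta^2\le\frac{25}{36}\theta^2 .$$
Therefore
$$|\rho|\le2\sqrt m,\qquad\|\rho\|\le\tfrac56\,d(v).\tag{3.1}$$

### 3.1 Spectral identities

Let $\Pi_+$ and $\Pi_-$ project onto the frequencies $\ge0$ and $<0$, respectively. Put $\mathcal H_\pm=\Pi_\pm L^2(\mathbb T;\mathbb C^m)$. For $f\in\mathcal H_+$ define
$$\mathsf Tf=\Pi_+(vf),\qquad \mathsf Hf=\Pi_-(vf).$$
The operator $\mathsf T$ is self-adjoint. Writing $v=\sum\hat v(a)e^{iax}$, the operator $\mathsf H$ has the smooth kernel
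$$\frac1{2\pi}\sum_{a\ge1,\,b\ge0}\hat v(-a-b)e^{-iax-ibx'}.$$
Its value on the diagonal $x=x'$ is $\frac1{2\pi}\Pi_-\Lambda v$. From $v^2=1$ and Parseval's identity,
$$\mathsf T^2+\mathsf H^*\mathsf H=1,\qquad E(v)=2\pi\|\mathsf H\|_{HS}^2.\tag{3.2}$$

Since $\mathsf T$ commutes with the compact operator $\mathsf H^*\mathsf H$, the space $(\ker\mathsf H)^\perp$ has an orthonormal basis $(f_j)$ with $\mathsf Tf_j=c_jf_j$ and $|c_j|<1$. Put $s_j=(1-c_j^2)^{1/2}$ and $g_j=\mathsf Hf_j/s_j$. The $g_j\in\mathcal H_-$ are orthonormal, and
$$vf_j=c_jf_j+s_jg_j,\qquad vg_j=s_jf_j-c_jg_j,\qquad E(v)=2\pi\sum_js_j^2.\tag{3.3}$$
The second identity follows from the first by multiplying by $v$.

Because the kernel is smooth, its singular values $s_j$ decay faster than any power of $j$. Also $s_jf_j$ and $s_jg_j$ are bounded in the Sobolev space $H^2$, so interpolation gives $\|f_j\|_\infty+\|g_j\|_\infty\le C_vs_j^{-1/4}$. Thus $\sum s_jg_j(x)f_j(x')^*$ converges absolutely and uniformly to the kernel, and the matrix series below converge in the same way. Restricting to the diagonal and adding the adjoint gives
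$$\Lambda v=2\pi\sum_js_j(f_jg_j^*+g_jf_j^*).$$

Define the matrix functions
$$A_j=s_j(f_jf_j^*-g_jg_j^*)-c_j(f_jg_j^*+g_jf_j^*).$$
Multiplying out with (3.3), we find
$$vA_j=g_jf_j^*-f_jg_j^*,\qquad P_v(f_jg_j^*+g_jf_j^*)=-c_jA_j.\tag{3.4}$$
In particular $\int|A_j|\le2$.

On $L^2(\mathbb T;\mathbb C^{m\times m})$ define the contraction
$$\mathcal RX=P_v(\Pi_+-\Pi_-)(vX).$$
The function $f_jg_j^*$ has only positive frequencies, and $g_jf_j^*$ has only negative ones. So (3.4) gives the key identities
$$\mathcal RA_j=c_jA_j,\qquad\tau(v)=-2\pi\sum_js_jc_jA_j .$$
Apply $q(\mathcal R)$ to the second identity. By von Neumann's inequality, Cauchy–Schwarz and (3.1),
$$2\pi\int_{\mathbb T}|\rho|\,\Big|\sum_js_jc_j\,q(c_j)A_j\Big|\le\frac56\,\beta\,\sup_{\mathbb D}|q|\tag{3.5}$$
for every $q$ holomorphic near $\overline{\mathbb D}$.

We next show that terms with nearly equal eigenvalues cannot cancel in this sum.

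### 3.2 Splitting the Hankel operator

**Lemma 5.** *For $0<\epsilon<1/2$ we can write $\mathsf H=\mathsf H'+\mathsf H''$, with trace and Hilbert–Schmidt norms*
$$\|\mathsf H'\|_{\rm tr}\le C_\epsilon,\qquad\|\mathsf H''\|_{HS}^2\le C(\epsilon+\beta).$$
*Moreover, there are at most $C_\epsilon$ points $z_l\in\mathbb D$ such that every unit vector $g\in\mathcal H_-$ satisfies*
$$|(\mathsf H')^*g|^2\le C_\epsilon\sum_l\kappa_l,\qquad\kappa_l(x)=\frac{1-|z_l|}{|e^{ix}-z_l|^2}.$$

*Proof.* Let $V$ be the harmonic extension of $v$. Put
$$y=1-|z|,\qquad h=\operatorname{tr}(1-V^2),\qquad\Omega=\{h>\epsilon\}.$$
We have $V^2\le1$ and $|\nabla V|\le C/y$. Also $-\Delta h=2|\nabla V|^2$ and $h|_{\partial\mathbb D}=0$.

*Covering $\Omega$.* Hardy's inequality gives $\int h^2y^{-2}\le C\int|\nabla h|^2\le C$. Since $|\nabla h|\le C/y$, each disc $B(z,y(z)/10)$ with $z\in\Omega$ contributes at least $\epsilon^4/C$ to this integral. By Vitali's covering lemma, $\Omega$ is covered by at most $C\epsilon^{-4}$ discs $B(z_l,y(z_l)/2)$.

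*The energy outside $\Omega$.* The field $[V,\nabla V]$ is divergence free, and its normal component on the boundary is $[v,\Lambda v]=2v\tau(v)$. Its Hodge decomposition gives
$$2V\nabla V=[V,\nabla V]+\nabla (V^2)=\nabla\alpha+\nabla^\perp\psi+\nabla(V^2-1).$$
Here $\alpha$ is harmonic with $\partial_\nu\alpha=2v\tau(v)$, while $\psi|_{\partial\mathbb D}=0$ and $|\Delta\psi|\le C|\nabla V|^2$.

Let $\chi$ be any real component of $\psi$ or of $V^2-1$. Then $\chi$ vanishes on the boundary and $|\Delta\chi|\le C|\nabla V|^2$. The maximum principle gives $|\chi|\le Ch$. Testing $\Delta\chi$ with the truncation of $\chi$ at height $C\epsilon$, we get
$$\int_{\mathbb D\setminus\Omega}|\nabla\chi|^2\le C\epsilon.$$

For every $r>0$, Fourier series give
$$\int_{\{y<r\}}|\nabla\alpha|^2\le Cr\|\tau(v)\|^2,\qquad\int_{\mathbb D}y|\nabla V|^2\le C\|v-p\|^2 .$$
Outside $\Omega$ we have $V^2\ge1/2$, so $|\nabla V|\le\sqrt2\,|V\nabla V|$ there. Treating $\{y<r\}$ and $\{y\ge r\}$ separately yields
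$$\int_{\mathbb D\setminus\Omega}|\nabla V|^2\le C\epsilon+C\inf_{r>0}\Big(r\|\tau(v)\|^2+\frac{d(v)^2}r\Big)\le C(\epsilon+\beta).\tag{3.6}$$

*The splitting.* Extend $f\in\mathcal H_+$ holomorphically. For $g\in\mathcal H_-$ write $g^*=z\tilde g$ on $\partial\mathbb D$, where $\tilde g$ is a holomorphic row vector. Stokes' theorem gives
$$\int_{\mathbb T}g^*\,\mathsf Hf=2\int_{\mathbb D}\tilde g\,(\partial_{\bar z}V)\,f .$$
Define $\mathsf H'$ and $\mathsf H''$ by restricting the last integral to $\Omega$ and to $\mathbb D\setminus\Omega$, respectively.

The functions $\sqrt{(a+1)/\pi}\,z^a$ are orthonormal in $L^2(\mathbb D)$. By Bessel's inequality and (3.6),
$$\|\mathsf H''\|_{HS}^2=C\sum_{a\ge0}(a+1)\Big|\int_{\mathbb D\setminus\Omega}z^a\,\partial_{\bar z}V\Big|^2\le C(\epsilon+\beta).$$
Evaluation at $z$ has norm at most $Cy^{-1/2}$ on the Hardy space. Hence $\|\mathsf H'\|_{\rm tr}\le C\int_\Omega y^{-2}\le C_\epsilon$. Finally, inserting Cauchy's formula for $f(z)$ gives
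$$|(\mathsf H')^*g(x)|\le C\int_\Omega\frac{y^{-3/2}}{|e^{ix}-z|}\le C\sum_l\kappa_l(x)^{1/2}.\qquad∎$$

### 3.3 No cancellation within a cluster

**Lemma 6.** *Let $|c|<1$, and let $I=I_k$ be sets of indices with $\sup_{j\in I}|c_j-c|\to0$. Then, uniformly over weights $a_j\ge0$,*
$$\int_{\mathbb T}|\rho|\,\Big|\sum_{j\in I}a_jA_j\Big|\ge\big(2-2|c|-o(1)\big)\sum_{j\in I}a_j .$$

*Proof.* For $j\in I$ we have $s_j\to(1-c^2)^{1/2}>0$. So $\#I$ is bounded, by (3.3). We claim that, for $i,j\in I$,
$$g_i^*f_j\to0\quad\text{and}\quad f_i^*f_j-g_i^*g_j\to0\qquad\text{in }L^1(\mathbb T).\tag{3.7}$$

Put $F=g_i^*f_j$. Computing $f_i^*vf_j$ in two ways from (3.3) gives
$$c_jf_i^*f_j+s_jf_i^*g_j=c_if_i^*f_j+s_iF .$$
Here $F$ has only positive frequencies and $f_i^*g_j$ has only negative ones. Thus
$$s_iF=(c_j-c_i)\Pi_+(f_i^*f_j).$$
Kolmogorov's inequality gives $|\{|F|>t\}|\le\eta/t$ for all $t>0$, with $\eta=o(1)$.

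Write $y_l=1-|z_l|$. Then $\kappa_l\le1/y_l$ and $|\{\kappa_l>t\}|\le C(y_l/t)^{1/2}$. Taking the geometric mean of the two distribution bounds,
$$\int\min(|F|,\kappa_l)\le C\int_0^{1/y_l}\eta^{1/2}y_l^{1/4}t^{-3/4}\,dt\le C\sqrt\eta .$$
Since $f_j=\mathsf H^*g_j/s_j$, Lemma 5 and Young's inequality give
$$|F|\le C_\epsilon\sum_l\kappa_l+\epsilon|g_i|^2+C|g_i|\,|(\mathsf H'')^*g_j| .$$
With $C_\epsilon\ge1$, this inequality stays true when each $\kappa_l$ is replaced by $\min(|F|,\kappa_l)$. Hence
$$\|F\|_{L^1}\le C_\epsilon\sqrt\eta+\epsilon+C\sqrt{\epsilon+\beta}.$$
Letting $k\to\infty$ and then $\epsilon\to0$ proves the first part of (3.7). Computing $g_i^*vf_j$ in two ways gives
$$s_if_i^*f_j-s_jg_i^*g_j=(c_i+c_j)F,$$
which proves the second part.

Let $S=\sum_Ia_j(f_jf_j^*+g_jg_j^*)$. By (3.4), $|\sum_Ia_jA_j|=|\sum_Ia_j(g_jf_j^*-f_jg_j^*)|$. Expanding the squares gives the pointwise identity
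$$|S|^2=\Big|\sum_{j\in I}a_jA_j\Big|^2+\sum_{i,j\in I}a_ia_j\Big(|f_i^*f_j-g_i^*g_j|^2+|g_i^*f_j+f_i^*g_j|^2\Big).$$
Take square roots and use (3.7) and the boundedness of $\rho$. This gives
$$\int\operatorname{tr}(\rho S)\le\int|\rho||S|\le\int|\rho|\,\Big|\sum_Ia_jA_j\Big|+o(1)\sum_Ia_j .$$
On the other hand, the constant unitary matrix $p$ preserves $\mathcal H_\pm$. So (3.3) yields
$$\int f_j^*\rho f_j=1-\operatorname{Re}\langle vf_j,pf_j\rangle=1-c_j\langle f_j,pf_j\rangle\ge1-|c_j| .$$
The same lower bound holds for $g_j$. Thus $\int\operatorname{tr}(\rho S)\ge2\sum_Ia_j(1-|c_j|)$, and the lemma follows. ∎

### 3.4 Proof of Proposition 4

*Step 1: as $k\to\infty$, the eigenvalues accumulate only at $0$ and $\pm1$.*

For a polynomial $\phi$, apply (3.5) with $q(z)=(1-z^2)\phi(z)$. This gives
$$\int|\rho|\,\Big|\sum_js_j^3c_j\phi(c_j)A_j\Big|\to0.\tag{3.8}$$
Since $\sum_js_j^3\int|A_j|\le C$, Weierstrass approximation extends (3.8) to all $\phi\in C[-1,1]$.

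Suppose that along a subsequence some eigenvalue tends to $c$, with $0<|c|<1$. Each compact subset of $(-1,1)$ contains a bounded number of eigenvalues. After passing to a further subsequence, $c$ therefore has a neighbourhood in which all eigenvalues tend to $c$. Let $I\ne\emptyset$ be the set of their indices.

Choose $\phi$ supported in this neighbourhood, with $t(1-t^2)^{3/2}\phi(t)=1$ for $t$ near $c$. Then (3.8) says that $\int|\rho||\sum_IA_j|\to0$. This contradicts Lemma 6.

*Step 2: the energy deficit.* Now put
$$I=\{j:|c_j|\le\tfrac12\},\qquad Q=\sum_{j\in I}c_j^2,\qquad R=\sum_{j\notin I}s_j^2 .$$
The number $\#I$ is bounded. By Step 1, $Q\to0$ and $\sigma:=\sup_{j\notin I}s_j\to0$, an empty supremum being $0$. Lemma 5 gives
$$R=\sum_{j\notin I}s_j\langle\mathsf Hf_j,g_j\rangle\le\sigma\|\mathsf H'\|_{\rm tr}+\|\mathsf H\|_{HS}\|\mathsf H''\|_{HS}\le C_\epsilon\sigma+C\sqrt{\epsilon+\beta}.$$
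Hence $R\to0$.

By (3.3), $E(v)=2\pi(\#I-Q+R)$. So the integers $\#I$ converge to $E_*/2\pi$, and equal it for large $k$. For such $k$,
$$E_*-E(v)=2\pi(Q-R).$$

*Step 3: the inequality.* If $R\ge Q$ there is nothing to prove, so consider those $k$ with $R<Q$. Take
$$q(z)=z\,\frac{1-z^2}{1-\frac9{10}z^2}.$$
The map $\zeta\mapsto(1-\zeta)/(1-\frac9{10}\zeta)$ sends $\mathbb D$ to the disc with diameter $[0,\frac{20}{19}]$. So $\sup_{\mathbb D}|q|\le\frac{20}{19}$.

The coefficients $a_j=s_jc_jq(c_j)$ are non-negative, and
$$\sum_{j\in I}a_j=(1+o(1))Q,\qquad\sum_{j\notin I}a_j\le10\sum_{j\notin I}s_j^3\le10\sigma R=o(Q).$$
Lemma 6 with $c=0$, together with (3.5), now gives
$$2\pi(2-o(1))Q\le\tfrac56\cdot\tfrac{20}{19}\,\beta .$$
Thus $E_*-E(v)\le2\pi Q\le(\frac{25}{57}+o(1))\beta$. Since $\frac{25}{57}<\frac9{20}$, the proposition follows. ∎

## 4. Proof of Theorem A

Existence is Lemma 1. We first prove uniqueness for $N=\mathcal G$.

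Let $u$ be a weak solution that is smooth on $(0,b]\times\mathbb T$, and let $w$ be Struwe's solution with $w(0)=u(0)$. We show that $u=w$ for small $t$. This gives $e(0+)\le e(0)$, so Lemma 2 and translation in time imply uniqueness.

Shrink $b$ so that $w$ is also smooth on $(0,b]\times\mathbb T$. In this section $o(\cdot)$ refers to $t\downarrow0$.

### Step 1: estimates for $w$

We claim that
$$\|w_x\|_\infty+\|\Lambda w\|_\infty+\|w_t\|_\infty=o(1/t).\tag{4.1}$$

Weak continuity and $E(w(t))\le E(w(0))$ imply $w(t)\to w(0)$ in $H^{1/2}$. The seminorms $\operatorname{osc}(\cdot,r)$ satisfy
$$\operatorname{osc}(f,r)^2\le\sup_{|I|\le r}\iint_{I\times I}\frac{|f(x)-f(x')|^2}{|x-x'|^2}\,dx\,dx' .$$
Hence there is a fixed $r>0$ with $\operatorname{osc}(w(t),r)\le\eta_0$ for all small $t$. Write $|f|_s=\|\Lambda^sf\|$. By Lemma 3,
$$\int_0^t|w|_1^2\,ds=o(1).\tag{4.2}$$

Put $P^\perp=1-P_w$, so that $w_t+\Lambda w=P^\perp\Lambda w$. Since $|w|^2=m$, we have $|w_x|^2\le C|w_{xx}|$. Consequently $|\partial_xP^\perp|\le C|w_x|$ and $|\partial_x^2P^\perp|\le C|w_{xx}|$. Differentiating $P^\perp w_x=0$ gives
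$$|P^\perp w_{xx}|\le C|w_x|^2,\qquad|P^\perp w_{xxx}|\le C|w_x||w_{xx}| .$$
Integration by parts yields
$$\tfrac12\tfrac d{dt}|w|_1^2+|w|_{3/2}^2=-\int\Lambda w\cdot P^\perp w_{xx}\le C\int|\Lambda w||w_x|^2,$$
and
$$\begin{aligned}\tfrac12\tfrac d{dt}|w|_2^2+|w|_{5/2}^2&=-\int\Lambda w_x\cdot P^\perp w_{xxx}+\int\partial_x\big((\partial_xP^\perp)\Lambda w\big)\cdot w_{xx}\\&\le C\int\big(|w_x||\Lambda w_x||w_{xx}|+|\Lambda w||w_{xx}|^2\big).\end{aligned}$$
For $f$ of mean zero, $\|f\|_{L^4}^2\le C|f|_0|f|_{1/2}$. Hölder's and Young's inequalities therefore give
$$\tfrac d{dt}|w|_i^2+|w|_{i+1/2}^2\le C|w|_1^2|w|_i^2,\qquad i=1,2 .$$

By (4.2), some time in $(t/4,t/2)$ has $|w|_1^2=o(1/t)$. Gronwall's inequality from that time gives
$$|w(t)|_1^2+\int_{t/2}^t|w|_{3/2}^2\,ds=o(1/t).$$
Since $|w|_2^2\le|w|_{3/2}|w|_{5/2}$, the function $Y(s)=(s-t/2)^2|w(s)|_2^2$ satisfies
$$Y'\le|w|_{3/2}^2+C|w|_1^2Y\quad\text{on }[t/2,t].$$
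Hence $|w(t)|_2^2=o(t^{-3})$. Now (4.1) follows from $\|w_x\|_\infty^2+\|\Lambda w\|_\infty^2\le C|w|_1|w|_2$ and $|w_t|\le|\Lambda w|$.

### Step 2: a frame in which $w$ is constant

Fix $p\in\mathcal G$. The group $U(m)$ acts transitively on $\mathcal G$ by conjugation, with connected stabiliser. So there is a smooth $\gamma(b,\cdot):\mathbb T\to U(m)$ with $w(b)=\gamma(b)p\gamma(b)^*$. Extend it to $(0,b]$ by solving
$$\gamma_t=\Theta\gamma,\qquad\Theta=\tfrac12w_tw .$$
The matrix $\Theta$ is anti-Hermitian and $[\Theta,w]=w_t$. Hence $\gamma$ stays unitary and $w=\gamma p\gamma^*$. By (4.1), $\|\gamma_t\|_\infty=o(1/t)$.

Put $\Gamma=\gamma^*\gamma_x$. Since $[\Gamma,p]=\gamma^*w_x\gamma$, we have $\Gamma-p\Gamma p=o(1/t)$. Next, $\Gamma_t=\gamma^*\Theta_x\gamma$ and $\Theta+w\Theta w=0$, so
$$\partial_t(\Gamma+p\Gamma p)=-\gamma^*(w_x\Theta w+w\Theta w_x)\gamma=o(t^{-2}).$$
Integrating from $t$ to $b$ gives $\Gamma+p\Gamma p=o(1/t)$. These bounds are uniform in $x$, so $\|\gamma_x\|_\infty=o(1/t)$.

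Let $G(t,x)$ be the isometry $X\mapsto\gamma X\gamma^*$, and put
$$v=G^{-1}u,\qquad\mathcal K=G^{-1}\big(G_t+[\Lambda,G]\big).$$
Then $v$ is smooth for $t>0$ and takes values in $\mathcal G$. Since $G^{-1}G_tv$ is tangent to $\mathcal G$ at $v$, the equation for $u$ becomes
$$v_t+\tau(v)=-P_v\mathcal Kv .$$

Calderón's estimate gives $\|\mathcal K\|_{L^2\to L^2}=o(1/t)$. Also $\mathcal Kp=G^{-1}(w_t+\Lambda w)$ is normal to $\mathcal G$ at $p$. Hence
$$|P_v\mathcal Kp|=|(P_v-P_p)\mathcal Kp|\le C|v-p|\,|\Lambda w| .$$
Writing $\mathcal Kv=\mathcal K(v-p)+\mathcal Kp$, we conclude that
$$\|v_t+\tau(v)\|\le o(1/t)\,\|v-p\|.\tag{4.3}$$

### Step 3: length and dissipation

We have $v-p=G^{-1}(u-w)$ and $u(0)=w(0)$. So $v(t)\to p$ in $L^2$, and
$$\|v_t\|\le\|u_t-w_t\|+\frac Ct\int_0^t\|u_t-w_t\|\,ds .$$
By Hardy's inequality, $\|v_t\|\in L^2(0,b)$. Define
$$\ell(t)=\int_0^t\|v_t\|\,ds,\qquad D(t)=\int_0^t\|v_t\|^2\,ds .$$
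The inequalities of Minkowski, Cauchy–Schwarz and Hardy give, respectively,
$$\|v-p\|\le d(v)\le\ell,\qquad\ell^2\le tD,\qquad\int_0^t\frac{\ell\ell'}s\,ds\le2D(t).$$

By (4.3),
$$\tfrac d{dt}E(v)=\langle\tau(v),v_t\rangle=-(\ell')^2+o(1)\,\ell\ell'/t.$$
So $E_*=\lim_{t\downarrow0}E(v(t))$ exists and is finite. Integrating, and using (4.3) once more, we obtain
$$E_*-E(v(t))=(1+o(1))D,\qquad d(v)\|\tau(v)\|\le\ell\ell'+o(1)D.\tag{4.4}$$

We claim that $2D\le\ell\ell'$ on some interval $(0,t_1]$. Otherwise there are $t_k\downarrow0$ at which $\ell\ell'<2D$. At these times $D>0$ and
$$d(v)\|\tau(v)\|\le(2+o(1))D\to0.$$
Proposition 4 and (4.4) then give
$$(1+o(1))D(t_k)\le\tfrac9{20}(2+o(1))D(t_k),$$
which is impossible. This proves the claim.

Suppose $D(t_1)>0$, and let $t_*\ge0$ be the last zero of $D$. Since $D'=(\ell')^2$, on $(t_*,t_1]$ we have
$$\Big(\frac{\ell^2}D\Big)'=\frac{\ell\ell'\,(2D-\ell\ell')}{D^2}\le0,\qquad0<\frac{\ell^2}D\le t-t_* .$$
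A positive non-increasing function cannot tend to zero at the left endpoint of its interval. Hence $D(t_1)=0$. So $v\equiv p$, that is, $u=w$ on $[0,t_1]$. This proves the theorem for $\mathcal G$.

### Step 4: the other targets

Each listed manifold $N$ is mapped into some $\mathcal G$ by an affine map $\iota$ whose linear part is a multiple of an isometric embedding.

- For the unit sphere, take $\iota(\xi)=\sum_a\xi^a\sigma_a$, where the $\sigma_a$ are Hermitian Clifford matrices: $\sigma_a\sigma_b+\sigma_b\sigma_a=2\delta_{ab}$.
- For a Grassmannian, take $\iota(\xi)=2\xi-1$ on self-adjoint matrices, writing quaternions as complex $2\times2$ matrices.
- For $SO(k)$, $U(k)$ and $Sp(k)$, take $\iota(\xi)=\begin{pmatrix}0&\xi\\ \xi^*&0\end{pmatrix}$.

The tangent projections of $N$ at $q$ are, respectively,
$$\xi-(q\cdot\xi)q,\qquad\tfrac12\big(\xi-(2q-1)\xi(2q-1)\big),\qquad\tfrac12(\xi-q\xi^*q).$$
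In each case the linear part of $\iota$ intertwines this projection with $X\mapsto\frac12(X-\iota(q)X\iota(q))$. The latter map is self-adjoint, so it also preserves the orthogonal complement of the range of the linear part.

Splitting test functions into these two components shows that $\iota$ takes weak solutions into $N$ to weak solutions into $\mathcal G$. Uniqueness for $N$ follows. For a product target, the equation decouples into the equations for the factors. ∎

## References

[BDH] M. Bertsch, R. Dal Passo, R. van der Hout, *Nonuniqueness for the heat flow of harmonic maps on the disk*, Arch. Ration. Mech. Anal. 161 (2002).

[C] A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. USA 53 (1965).

[GL1] P. Gérard, E. Lenzmann, *A Lax pair structure for the half-wave maps equation*, arXiv:1707.05028.

[GL2] P. Gérard, E. Lenzmann, *Global well-posedness and soliton resolution for the half-wave maps equation with rational data*, arXiv:2412.03351. See also arXiv:2602.20895 for the circle.

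[KMS] K. Koch, C. Melcher, E. Süli, *Thresholding scheme for the half-harmonic map heat flow*, arXiv:2609.25912.

[R] M. Rupflin, *An improved uniqueness result for the harmonic map flow in two dimensions*, Calc. Var. Partial Differential Equations 33 (2008).

[S] M. Struwe, *Plateau flow or the heat flow for half-harmonic maps*, Anal. PDE 17 (2024); arXiv:2202.02083.

[T] P. Topping, *Reverse bubbling and nonuniqueness in the harmonic map flow*, Int. Math. Res. Not. (2002).

[We] J. Wettstein, *Existence, uniqueness and regularity of the fractional harmonic gradient flow in general target manifolds*, arXiv:2109.11458. See also arXiv:2105.05025 and arXiv:2112.08846.

[Wr] C. Wright, *Uniqueness of weak solutions of the Plateau flow*, arXiv:2303.12650.
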